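\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Standing-wave mass and exact decay laws]{From standing-wave mass to exact decay laws for waves with rough damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

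\begin{document}

\begin{abstract}
We determine, up to constants, the resolvent growth and the decay rate of damped waves on $\T\times Y$ for every nonzero bounded measurable damping $a=a(x)\ge0$. Both are given by one explicit quantity $\Lambda_a(s)$, a least average of $a$ against squared standing waves. For every nondecreasing $L\ge1$, the generator resolvent is $O(L(|s|))$ if and only if $\Lambda_a\gtrsim1/L$. The regularized semigroup is bounded above and below by $\sup_{s\ge1}s^{-1}e^{-t\Lambda_a(s)}$, up to constant factors in size and in time. This extends Shin's inverse theorem from logarithmic gauges to all gauges, and his sharp decay law from the logarithmic cusp to all coefficients.

We also find exactly which gauges Shin's lower interval mass detects, and the optimal range of resolvent exponents when that mass is a power. At logarithmic scales every rough damping has eigenvalues at the depth predicted by its mass profile. In general, however, the resolvent scale need not be attained by eigenvalues.
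\end{abstract}

\maketitle

\section{Introduction}

When some rays avoid the damping, sharp decay rates are usually computed from the way the coefficient vanishes. A merely measurable coefficient offers no such information. Shin \cite{Shin} recently studied this situation on $X=\T_x\times Y$, with $0\le a=a(x)\in L^\infty(\T)$, and raised two questions. Which feature of $a$ governs the high-frequency dynamics? Does the growth of the resolvent come from eigenvalues?

His answer to the first question uses the lower interval mass
\[
 \Theta_a(r)=\inf_{x}\frac1{2r}\int_{x-r}^{x+r}a .
\]
If $\cA$ is the generator, then by \cite[Theorems A and B]{Shin}
\begin{equation}\label{eq:shin}
 \Theta_a(r)\gtrsim L(1/r)^{-1}\quad(r\to0)
 \iff
 \|(is-\cA)^{-1}\|\lesssim L(|s|)\quad(|s|\to\infty)
\end{equation}
for every nondecreasing $L\ge1$ with $L(S^2)\lesssim L(S)$. We call these gauges \emph{critical}, allowing bounded ones. They grow at most like a power of $\log S$. The same paper shows that \eqref{eq:shin} fails for $L(S)=S^\beta$, $0<\beta<1$, so polynomial decay is left without a criterion. It answers the second question, and finds the sharp decay rate, for the cusp $a=(\log(e/|x|))^{-A}$ and its lower-order perturbations.

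Here we answer the first question with no restriction on the gauge. We define a function $\Lambda_a$ from integrals of $a$ against trigonometric functions, and prove for every $a$ that
\begin{gather*}
 \sup_{|s|\le S}\|(is-\cA)^{-1}\|\asymp\Lambda_a(S)^{-1},\\
 \sup_{s\ge1}s^{-1}e^{-Ct\Lambda_a(s)}\lesssim\|e^{t\cA}\cA^{-1}\|
 \lesssim\sup_{s\ge1}s^{-1}e^{-ct\Lambda_a(s)} .
\end{gather*}
The answer to the second question is yes for every damping with a critical mass profile, and no in general.

\subsection{Setting and the standing-wave invariant}

Let $\T=\R/2\pi\Z$, and let $Y$ be a closed connected Riemannian manifold of positive dimension. Throughout, $0\le a\in L^\infty(\T)$ and $\int_\T a>0$. We also regard $a$ as a periodic function on $\R$. The equation
\[
 \partial_t^2u-\Delta_Xu+a(x)\partial_tu=0
\]
has generator $\cA(u,v)=(v,\Delta_Xu-av)$ on $(H^1(X)/\C)\times L^2(X)$, with squared norm $\|\nabla u\|^2+\|v\|^2$. Put $P_X(is)=-\Delta_X-s^2+isa$. Let $0=s_0<s_1\le s_2\le\cdots$ be the square roots of the eigenvalues of $-\Delta_Y$. The restriction of $\cA$ to the $j$th transverse mode is denoted by $\cA_j$.

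For $k\ge0$, a \emph{free wave} is a solution of $\phi''+k^2\phi=0$ on $\R$. Put $\sn_kx=k^{-1}\sin kx$ and $\sn_0x=x$. For a bounded interval $I$, set
\[
 D_k(I;a)=\frac12\iint_{I\times I}\sn_k(x-y)^2a(x)a(y)\,dx\,dy .
\]
For $k>0$ this reads
\begin{equation}\label{eq:Dfourier}
 4k^2D_k(I;a)=\Bigl(\int_Ia\Bigr)^2-\Bigl|\int_Ia(x)e^{2ikx}dx\Bigr|^2 .
\end{equation}

\begin{definition}[Standing-wave mass]
Let $s>0$ and $k\ge0$. An interval $I$ is \emph{opaque} if $s^2D_k(I;a)\ge1$. A \emph{window} consists of real numbers $\alpha'<\alpha<\beta<\beta'$ for which the two \emph{collars} $(\alpha',\alpha)$ and $(\beta,\beta')$ are opaque. Its \emph{core} is $(\alpha,\beta)$. Define
\begin{equation}\label{eq:Lambda}
 \Lambda_a(s,k)=\inf\frac{\int_{\alpha'}^{\beta'}a|\phi|^2}{\int_\alpha^\beta|\phi|^2},
 \qquad \Lambda_a(s)=\inf_{k\ge0}\Lambda_a(s,k),
\end{equation}
where the first infimum is over all windows and all free waves $\phi\ne0$.
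\end{definition}

Real $\phi$ suffice in \eqref{eq:Lambda}. The frequency $s$ enters only through opacity, so $\Lambda_a$ is nonincreasing. For example, let $a=(|x|-1)_+^\gamma$ on $[-\pi,\pi]$. The core $(-1,1)$, collars of length $Cs^{-1/(\gamma+2)}$ and $\phi=\cos(\pi x/2)$ give $\Lambda_a(s)\lesssim s^{-(\gamma+3)/(\gamma+2)}$. This is the sharp exponent of \cite{K19,DK}.

\subsection{The inverse theorem for all gauges}

As in \cite{Shin}, a set is \emph{dyadically syndetic} if it meets $[2^n,2^{n+1})$ for all large $n$.

\begin{thmx}[Complete dictionary]\label{thm:A}
For all large $S$ and all $j\ge1$,
\begin{gather}
 \sup_{|s|\le S}\|(is-\cA)^{-1}\|\asymp\sup_{1\le s\le S}s\|P_X(is)^{-1}\|\asymp\Lambda_a(S)^{-1},\label{eq:global}\\
 \sup_{s\in\R}\|(is-\cA_j)^{-1}\|\asymp\Lambda_a(s_j)^{-1}.\label{eq:block}
\end{gather}
Hence, for every nondecreasing $L:[1,\infty)\to[1,\infty)$, the following are equivalent:
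\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda_a(s)\gtrsim L(s)^{-1}$ for large $s$;
\item $\|P_X(is)^{-1}\|\lesssim|s|^{-1}L(|s|)$ for large $|s|$;
\item $\sup_{s\in\R}\|(is-\cA_j)^{-1}\|\lesssim L(s_j)$ for a dyadically syndetic set of $s_j$;
\item $\|(is-\cA)^{-1}\|\lesssim L(|s|)$ for large $|s|$.
\end{enumerate}
\end{thmx}

The next theorem recovers \eqref{eq:shin} and shows that a new invariant is needed for every noncritical gauge.

\begin{thmx}[The exact reach of local mass]\label{thm:B}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $s\ge1$ and $0<r\le1$,
\begin{equation}\label{eq:sandwich}
 \Theta_a(c/s)\lesssim\Lambda_a(s)\lesssim\Theta_a(r)+(sr^2)^{-1}.
\end{equation}
\item A nondecreasing $L\ge1$ satisfies \eqref{eq:shin} for every $a$ if and only if it is critical.
\item If $\gamma>0$ and $\Theta_a(r)\asymp r^\gamma$ as $r\to0$, then for large $S$
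\[
 S^{\frac{\gamma}{2+\gamma}}\lesssim\sup_{|s|\le S}\|(is-\cA)^{-1}\|\lesssim S^{\frac32\cdot\frac{\gamma}{2+\gamma}} .
\]
Each of the two bounds is attained, for all large $S$, by some such $a$.
\end{enumerate}
\end{thmx}

In \cite[Theorem C]{Shin} the upper exponent is $2\gamma/(2+\gamma)$, for $\gamma<2$. Our extremal damping is a comb whose teeth sit at the nodes of a standing wave. The mechanism is known in X-ray diffraction as the Borrmann effect \cite{BC}.

\subsection{Decay and spectral realization}

Put
\[
 \fE_a(t)=\inf_{s\ge1}\bigl(\log s+t\Lambda_a(s)\bigr).
\]

\begin{thmx}[Exact decay law]\label{thm:C}
There are $c,C>0$ such that
\[
 c\,e^{-\fE_a(Ct)}\le\|e^{t\cA}\cA^{-1}\|\le C\,e^{-\fE_a(ct)},\qquad t\ge0 .
\]
\end{thmx}

The main content is the lower bound, whose proof uses no eigenvalues. On a logarithmic scale the answer depends only on $\Theta_a$.

\begin{corollary}[Decay from local mass]\label{cor:log}
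For large $t$,
\[
 -\log\|e^{t\cA}\cA^{-1}\|\asymp\log t+\inf_{0<r\le1}\bigl(\log(1/r)+t\Theta_a(r)\bigr).
\]
In particular, for $A>0$, a bound $\|e^{t\cA}\cA^{-1}\|\lesssim e^{-ct^{1/(A+1)}}$ holds if and only if $\Theta_a(r)\gtrsim(\log(1/r))^{-A}$ for small $r$. If $\Theta_a(r)\lesssim(\log(1/r))^{-A}$, then $\|e^{t\cA}\cA^{-1}\|\gtrsim e^{-Ct^{1/(A+1)}}$.
\end{corollary}

\begin{thmx}[Eigenvalues for every rough damping]\label{thm:D}
For every large $S$ there are $s_j\in[S,2S]$ and an eigenvalue $z$ of $\cA_j$ with
\begin{equation}\label{eq:eig}
 |z-is_j|\le C\inf_{0<r\le1}\bigl(\Theta_a(r)+(Sr^2)^{-1}\bigr).
\end{equation}
If $L$ is critical and $\Theta_a(r)\asymp L(1/r)^{-1}$, then $-\Re z\asymp L(S)^{-1}$.
\end{thmx}

\begin{thmx}[Pseudospectral growth]\label{thm:E}
There are a damping $0\le a\le1$ and a sequence $S_m\to\infty$ such that every eigenvalue $z$ of $\cA$ with $S_m\le\Im z\le2S_m$ satisfies $-\Re z\ge m\Lambda_a(S_m)$.
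\end{thmx}

\subsection{Geometric scope and limitations}

At critical gauges the circle plays no special role.

\begin{thmx}[Bases of any dimension]\label{thm:F}
Replace $\T$ by a closed connected Riemannian manifold $M$, and let $\Theta_a(r)$ be the least average of $a$ on balls of radius $r$ in $M$. Then \eqref{eq:shin} holds for every critical $L$, and Theorem~\ref{thm:D} holds.
\end{thmx}

Beyond critical gauges our formula is restricted to a one-dimensional base. We do not treat damping that depends on the variable in $Y$. Theorem~\ref{thm:D} gives the depth of eigenvalues up to constants, and does not replace the two-term asymptotics of \cite{Shin} for the cusp.

\subsection{Further comparisons with prior work}

Sharp polynomial rates on the torus are known for strips \cite{AL,Stahn} and for power profiles \cite{LL,K19,DK}. Derivative bounds and special shapes are treated in \cite{K25,AK}. All of these results assume a pointwise structure. For general bounded damping on $\T^2$, the papers \cite{BG,JS} concern exponential stabilization, and Deng \cite{Deng} proves the universal rate $o(t^{-1/2})$. Abstract sufficient conditions of Hautus type are given in \cite{CPSST}.

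Resolvent growth of positive increase determines the decay rate \cite{BT,RSS}. For slower growth the general upper and lower bounds \cite{BD,RSS} do not match. Theorem~\ref{thm:C} says that our semigroup always decays like a normal semigroup with the same resolvent growth; the normal case is described in \cite{RSS}.

Several ideas are borrowed. The equation $\psi''+k^2\psi=za\psi$ can be written as a canonical system, and $D_k$ is the determinant of its integrated Hamiltonian. That determinant sets the length scale in Reiffenstein's estimate for the Weyl coefficient \cite{Reif}. The minimum principle in Lemma~\ref{lem:var} is of Cherkaev--Gibiansky type \cite{CG}. Bounding Green kernels by Hardy inequalities goes back to Chisholm and Everitt \cite{CE}. The proof of Theorem~\ref{thm:D} is a quantitative variant of the subharmonicity of the spectral radius \cite{Ves}. Theorem~\ref{thm:E} rests on a discrete analogue of the complex Airy operator, whose spectrum on the line is empty; see \cite{Almog}.

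\subsection{Proof architecture and organization}

A positive quadratic form controls the resolvent. An opaque collar lets us cut off a free wave at a cost, in this form, comparable to its damping mass. A self-improving Hardy inequality shows that no other test function does substantially better. Part~\ref{part:one} carries this out and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Part~\ref{part:two} proves the remaining results. Its positive results use analyticity in the strength of the damping.

\part{The standing-wave invariant}\label{part:one}

\section{Preliminaries and analytic inputs}

\subsection{Conventions and external inputs}

Constants may depend on $a$, on the manifold, and on a gauge or exponent under discussion, unless they are called absolute. Unmarked norms of scalar functions are $L^2$ norms. We write $W(f,g)=fg'-f'g$. Two functions are \emph{tangent} at a point if their values and first derivatives agree there. We use the following results.

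\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=*]
\item\label{I:hardy} \cite{Muck} On $L^2(\R)$, the operator $f\mapsto w(x)\int_{-\infty}^xvf$ has norm at most $2\sup_x\|v\|_{L^2(-\infty,x)}\|w\|_{L^2(x,\infty)}$.
\item\label{I:wei} \cite[Theorem 1.3]{Wei} If $G$ generates a contraction semigroup on a Hilbert space and $\|(is-G)^{-1}\|\le m$ for all real $s$, then $\|e^{tG}\|\le e^{\pi/2-t/m}$.
\item\label{I:gap} By the Weyl law with sharp remainder \cite{Hor}, $\sup_j(s_{j+1}-s_j)<\infty$.
\item\label{I:trace} \cite[Chapters 1 and 3]{Simon} Let $K$ belong to the Schatten class of integer order $p$, and let $\kappa_i$ be its nonzero eigenvalues, with algebraic multiplicity. Then $\sum|\kappa_i|^p\le\|K\|_p^p$, and $\tr K^n=\sum\kappa_i^n$ for $n\ge p$.
\end{enumerate}

\subsection{Generator and block reduction}

The operator $\cA$ has compact resolvent and generates a contraction semigroup. It is the orthogonal sum of the blocks
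\[
 \cA_j(u,v)=(v,u''-s_j^2u-av),\qquad\|(u,v)\|^2=\|u'\|^2+s_j^2\|u\|^2+\|v\|^2 ,
\]
where $u$ is taken modulo constants if $j=0$. Let $Q_{s,\mu}=-\partial_x^2-\mu+isa$ on $H^2(\T)$. For real $\mu$ and $s\ne0$ it is invertible. Indeed, an element $u$ of the kernel has $au=0$, so it is analytic and vanishes on a set of positive measure. Also $\cA(u,v)=0$ forces $v$ to be constant and $v\int a=0$, hence $(u,v)=0$. Thus $\cA$ has no spectrum on $i\R$. Unless $s=j=0$,
\begin{equation}\label{eq:source}
 (is-\cA_j)^{-1}(0,f)=(u,isu),\qquad Q_{s,\mu}u=f,\quad\mu=s^2-s_j^2 .
\end{equation}
In particular $|s|\|P_X(is)^{-1}\|\le\|(is-\cA)^{-1}\|$. By conjugation, it suffices to consider $s\ge0$.

\begin{lemma}[Damped sources suffice]\label{lem:source}
Let $G=G_0-BB^*$, with $G_0$ skew-adjoint and $B$ bounded, have no spectrum on $i\R$. Let $m=\sup_{s\in\R}\|(is-G)^{-1}B\|^2$. Then $\|(is-G)^{-1}\|\le4m$ for all real $s$.
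\end{lemma}

\begin{proof}
Assume $m<\infty$. The resolvent $R=(z-G)^{-1}$ satisfies $R+R^*=2R(\Re z+BB^*)R^*$. For a unit vector $f$, the function $\Re\langle Rf,f\rangle$ is therefore nonnegative and harmonic in $\Re z>0$. It is continuous up to the axis and at most $m$ there. It is also at most $1/\Re z$, so it is the Poisson integral of its boundary values and is at most $m$ everywhere. Hence $\Re z\,\|R\|^2\le m$. On the line $\Re z=1/(4m)$ this gives $\|R\|\le2m$, and a Neumann series gives the claim.
\end{proof}

\subsection{A minimum principle}

For $s>0$ and $\mu\in\R$, define
\[
 \Gamma(s,\mu)=\inf\Bigl\{\int_\T a(|u|^2+|g|^2):\ u''+\mu u=sag,\ \|u\|=1\Bigr\},
\]
where $u\in H^2(\T)$ and $g\in L^2(a\,dx)$. Rescaling $g$ shows that
\begin{equation}\label{eq:mono}
 \Gamma(s',\mu)\le\Gamma(s,\mu)\le(s'/s)^2\Gamma(s',\mu),\qquad s\le s' .
\end{equation}

\begin{lemma}[Minimum principle]\label{lem:var}
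One has
\[
 \Gamma(s,\mu)^{-1}=s^2\|Q_{s,\mu}^{-1}a^{1/2}\|^2\le s\|Q_{s,\mu}^{-1}\| .
\]
\end{lemma}

\begin{proof}
Write $Q=Q_{s,\mu}$. The equation $u''+\mu u=sag$ says that $Qu=a^{1/2}f$ with $f=sa^{1/2}(iu-g)$. Every $f\in L^2$ vanishing on $\{a=0\}$ arises in this way. Since $s\int ag\bar u=\int(u''+\mu u)\bar u$ is real, $\|f\|^2=s^2\int a(|u|^2+|g|^2)$. This proves the equality. The inequality follows from $(Q^*)^{-1}-Q^{-1}=2isQ^{-1}a(Q^*)^{-1}$.
\end{proof}

\section{The standing-wave resolvent mechanism}

We now compare $\Gamma$ with $\Lambda_a$. If $\phi_1,\phi_2$ are real free waves with $W(\phi_1,\phi_2)=1$, then
\begin{equation}\label{eq:sn}
 \sn_k(x-y)=\phi_2(x)\phi_1(y)-\phi_1(x)\phi_2(y).
\end{equation}
So $D_k(I;a)$ is their Gram determinant in $L^2(I,a\,dx)$. It is superadditive in $I$, continuous in $k$ and in the endpoints, and positive when $\int_Ia>0$. Every point is therefore the left endpoint of an interval with $s^2D_k=1$, and the right endpoint of another.

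Let $\ell_1(J)\le\ell_2(J)$ be the extreme values of $\int_Ja|\phi|^2/\int_J|\phi|^2$ over free waves. Then
\begin{equation}\label{eq:gram}
 D_k(J;a)=\ell_1\ell_2D_k(J;1)\le\tfrac12\ell_1\ell_2\,p^2|J|^2,\qquad p=\min(|J|,1/k).
\end{equation}
For a fixed interval $I$ with $\int_Ia>0$, \eqref{eq:Dfourier} and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:RL}
 D_k(I;a)\ge c_I(1+k^2)^{-1},\qquad k\ge0 .
\end{equation}

\begin{lemma}[A first lower bound]\label{lem:floor}
If $|J|\ge4\pi$, then $\ell_1(J)\ge c$. Moreover $\Lambda_a(s,k)\ge c\min\{1,(1+k^2)s^{-2}\}$.
\end{lemma}

\begin{proof}
For $|J|\le8\pi$, \eqref{eq:gram} gives $\ell_1(J)\ge c(1+k^2)D_k(J;a)$. An interval of length at least $4\pi$ splits into pieces of length between $4\pi$ and $8\pi$. Each piece contains some $[2\pi n,2\pi n+2\pi]$, so \eqref{eq:RL} gives the first claim. The second follows because the quotient in \eqref{eq:Lambda} is at least $\ell_1(J)$ for the opaque interval $J=(\alpha',\beta')$.
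\end{proof}

In the rest of this section we write $V=sa$, $D(I)=s^2D_k(I;a)$ and $\|f\|_I^2=\int_IV|f|^2$.

\begin{lemma}[Collars]\label{lem:collar}
Let $\phi$ be a free wave and $x_0$ an endpoint of $I$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $u''+k^2u=Vg$ and $u$ is tangent to $\phi$ at $x_0$, then $\|u-\phi\|_I\le D(I)^{1/2}\|g\|_I$.
\item If $D(I)=1$, there is such a pair $(u,g)$ with $u=u'=0$ at the other endpoint and $\|u\|_I^2+\|g\|_I^2\le5\|\phi\|_I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u(x)-\phi(x)=\int_{x_0}^x\sn_k(x-y)V(y)g(y)\,dy$. This Volterra operator has Hilbert--Schmidt norm $D(I)^{1/2}$ on $L^2(I,V\,dx)$, which proves (a).

For (b), assume by reflection that $x_0$ is the left endpoint. Since $D(I)=1$, we can take $\phi_1,\phi_2$ in \eqref{eq:sn} orthonormal in $L^2(I,V\,dx)$. If $\phi=c_1\phi_1+c_2\phi_2$, let $g=c_1\phi_2-c_2\phi_1$. Then $\int_I\sn_k(x-y)V(y)g(y)\,dy=-\phi(x)$ for all $x$, so $u=u'=0$ at the right endpoint. Finally $\|g\|_I=\|\phi\|_I$, and $\|u\|_I\le2\|\phi\|_I$ by (a).
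\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}[Free waves are sufficient tests]\label{prop:hardy}
There is an absolute constant $c_0>0$ such that $\Gamma(s,k^2)\ge c_0\Lambda_a(s,k)$ for all $s>0$ and $k\ge0$.
\end{proposition}

\begin{proof}
Put $b=s\Lambda_a(s,k)>0$, so that $b\int_\alpha^\beta|\phi|^2\le\|\phi\|_{(\alpha',\beta')}^2$ for every window and every free wave.

\emph{Step 1: Weyl solutions.} If $\psi''+k^2\psi=iV\psi$, then the flux $\Im(\bar\psi\psi')$ has derivative $V|\psi|^2$. A Floquet solution with unimodular multiplier would have $V\psi=0$, hence $\psi=0$. So there are Floquet solutions $\psi_\pm$, with reciprocal multipliers, which decay exponentially at $\pm\infty$. Normalize them by $W(\psi_-,\psi_+)=1$ and set
\begin{align*}
 F_-(x)&=\int_{-\infty}^xV|\psi_-|^2=\Im(\bar\psi_-\psi_-')(x),&
 B_-&=\sup_xF_+(x)\int_{-\infty}^x|\psi_-|^2,\\
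 F_+(x)&=\int_x^\infty V|\psi_+|^2=-\Im(\bar\psi_+\psi_+')(x),&
 B_+&=\sup_xF_-(x)\int_x^\infty|\psi_+|^2 .
\end{align*}
The numbers $B_\pm$ are suprema of continuous periodic functions, so they are finite. Since $F_\pm>0$, the functions $\psi_\pm$ have no zeros, and
\begin{equation}\label{eq:flux}
\begin{aligned}
 1&=|\psi_-\psi_+|\Bigl|\frac{\psi_+'}{\psi_+}-\frac{\psi_-'}{\psi_-}\Bigr|\\
 &\ge|\psi_-\psi_+|\Bigl(\frac{F_+}{|\psi_+|^2}+\frac{F_-}{|\psi_-|^2}\Bigr)\ge2(F_+F_-)^{1/2}.
\end{aligned}
\end{equation}

\emph{Step 2: one layer.} Let $\eps=1/100$. Take $\alpha<\beta$ with $F_-(\beta)=(1+\eps)F$, where $F=F_-(\alpha)$. Let $\phi$ be the free wave tangent to $\psi_+$ at $\beta$. We claim that
\begin{equation}\label{eq:layer}
 |\psi_+|\le1.1\,(|\phi|+F_+|\psi_-|)\ \text{ on }[\alpha,\beta],
 \qquad\int_\alpha^\beta|\phi|^2\le\frac6{bF}.
\end{equation}

Let $\Phi$ be the free wave tangent to $\psi_-$ at $\alpha$. Then $W(\Re\Phi,\Im\Phi)=F$. For $\alpha\le y\le\beta$ put $d=D((\alpha,y))^{1/2}$. The Gram matrix of $\Re\Phi$ and $\Im\Phi$ in $L^2((\alpha,y),V\,dx)$ has determinant $F^2d^2$. Comparing its trace with its determinant and using Lemma~\ref{lem:collar}(a), we get
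\[
 2Fd\le\|\Phi\|_{(\alpha,y)}^2\le(1+d)^2\eps F .
\]
This excludes $d=\eps$. By continuity in $y$, $D((\alpha,\beta))^{1/2}<\eps$. The same lemma now gives $\|\phi\|_{(y,\beta)}\le1.01F_+(y)^{1/2}$.

Write $\phi=c_+\psi_++c_-\psi_-$, where $c_+=W(\psi_-,\phi)$ and $c_-=W(\phi,\psi_+)$. We have $c_+(\beta)=1$, $c_-(\beta)=0$ and $|c_\pm'|=V|\phi\psi_\mp|$. By Cauchy--Schwarz and \eqref{eq:flux},
\[
 |c_+(y)-1|\le1.01(\eps FF_+(y))^{1/2}\le0.06,\qquad|c_-(y)|\le1.01F_+(y).
\]
This proves the first inequality in \eqref{eq:layer}.

For the second, attach collars with $D=1$ to the core $(\alpha,\beta)$. By Lemma~\ref{lem:collar}(a) and \eqref{eq:flux},
\[
 \|\phi\|_{(\alpha,\beta')}^2\le(1.01)^2F_+(\alpha)+4F_+(\beta)\le1.3/F .
\]
On the left collar, write $\phi=c_1\Phi+c_2\bar\Phi$ with constants $c_1,c_2$. The flux of $\phi$ is constant and equals $(|c_1|^2-|c_2|^2)F$. At $\beta$ it is $-F_+(\beta)<0$. Hence
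\[
 |c_1|\le|c_2|=\frac{|W(\Phi,\phi)|}{2F}=\frac{|c_+(\alpha)|}{2F}\le\frac{0.53}{F}.
\]
Since $\|\Phi\|_{(\alpha',\alpha)}\le2F^{1/2}$ by Lemma~\ref{lem:collar}(a), we get $\|\phi\|_{(\alpha',\alpha)}^2\le4.5/F$. The definition of $b$ completes the proof of \eqref{eq:layer}.

\emph{Step 3: summation and absorption.} Fix $x$ and split $[x,\infty)$ into consecutive layers as in Step 2. The sum of $1/F$ over these layers is $101/F_-(x)$. By Fubini's theorem and \eqref{eq:flux},
\begin{align*}
 \int_x^\infty F_+^2|\psi_-|^2
 &=\int_x^\infty2F_+(y)|F_+'(y)|\Bigl(\int_x^y|\psi_-|^2\Bigr)dy\\
 &\le2B_-F_+(x)\le\frac{B_-}{2F_-(x)} .
\end{align*}
So \eqref{eq:layer} and the triangle inequality in $L^2(x,\infty)$ give
\[
 B_+^{1/2}\le1.1\bigl((606/b)^{1/2}+(B_-/2)^{1/2}\bigr)\le28b^{-1/2}+0.8B_-^{1/2}.
\]
Reflection exchanges $B_+$ and $B_-$. Since both are finite, $B_\pm^{1/2}\le140b^{-1/2}$.

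\emph{Step 4: the Green kernel.} Let $G(x,y)=\psi_-(\min(x,y))\psi_+(\max(x,y))$. By \ref{I:hardy} and its reflection, the kernel $|G(x,y)|V(y)^{1/2}$ has norm at most $Cb^{-1/2}$ on $L^2(\R)$, with $C$ absolute. Suppose that $u''+k^2u=Vg$ on $\T$, and put $f=V^{1/2}(g-iu)$. Then
\[
 u(x)=\int_\R G(x,y)V(y)^{1/2}f(y)\,dy,
\]
since the difference of the two sides is a periodic solution of $\psi''+k^2\psi=iV\psi$. For $R>0$, the function $u_R(x)=\int_{|y-x|\le R}|G|V^{1/2}|f|\,dy$ is periodic. Apply the kernel bound to $|f|$ restricted to $N$ periods, divide the squared norms by $N$, and let $N\to\infty$. This gives $\|u_R\|_{L^2(\T)}\le Cb^{-1/2}\|f\|_{L^2(\T)}$. Letting $R\to\infty$, we obtain $b\|u\|^2\le2C^2s\int_\T a(|u|^2+|g|^2)$.
\end{proof}

Let $s\theta(s)>0$ be the lowest eigenvalue of $-\partial_x^2+sa$ on $\T$. Testing with a constant and with a tent function of radius $r\le1$ gives
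\begin{equation}\label{eq:theta}
 \theta(s)\le\|a\|_\infty,\qquad\theta(s)\lesssim\Theta_a(r)+(sr^2)^{-1}.
\end{equation}

\begin{proposition}[Comparison of the two invariants]\label{prop:compare}
For all $s>0$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\Lambda_a(s)\lesssim\theta(s)\lesssim1$, and $\Lambda_a(s)\lesssim\Gamma(s,\mu)$ for all $\mu\in\R$;
\item $\Gamma(s,\mu)\lesssim\Lambda_a(s)$ for some $\mu\in[0,s^2]$;
\item $\Lambda_a(s)\lesssim\Lambda_a(2s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $\mu\ge0$ use Proposition~\ref{prop:hardy}. The ground state, with $g=u$, gives $\Gamma(s,s\theta(s))\le2\theta(s)$, so $\Lambda_a(s)\lesssim\theta(s)$. If $\mu<0$, pairing the constraint with $u$ gives $\|u'\|^2\le\frac s2\int a(|u|^2+|g|^2)$. Hence $\theta(s)\le\frac32\Gamma(s,\mu)$.

(b) Divide $\T$ into four arcs of positive $a$-mass, and lift the division points to $\R$. By \eqref{eq:RL} there is $\delta\in(0,1)$ such that each arc has $D>1$ whenever $1+k^2\le\delta s^2$. Choose $k$, a window and a free wave $\phi$ whose quotient in \eqref{eq:Lambda} is less than $2\Lambda_a(s)$. If $1+k^2>\delta s^2$, then $\Lambda_a(s)\ge c$ by Lemma~\ref{lem:floor}. In that case take $\mu=0$, $u$ constant and $g=0$.

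Otherwise, shrink the collars until $D=1$. Split the core from left to right into intervals with $D=1$, except that the last has $D\le1$. Give each piece its shortest opaque collars. The resulting windows lie in the original one, and almost every point lies in at most four of them. So one of them has quotient at most $8\Lambda_a(s)$. It is the union of three closed intervals with $D\le1$, each containing at most one division point. Its length is therefore less than $2\pi$. Let $u=\phi$ and $g=0$ on its core, use Lemma~\ref{lem:collar}(b) on its collars, and extend by zero to $\T$. This gives $\Gamma(s,k^2)\le40\Lambda_a(s)$.

(c) Combine (a), \eqref{eq:mono}, and (b) at $2s$.
\end{proof}

\section{The complete dictionary: proof of Theorem \ref{thm:A}}

\emph{Upper bounds.} We apply Lemma~\ref{lem:source} to $\cA_j$, with $Bf=(0,a^{1/2}f)$. Let $\|f\|=1$, $s\ge0$, $\mu=s^2-s_j^2$, and $U=(is-\cA_j)^{-1}Bf=(u,isu)$. Pairing $Q_{s,\mu}u=a^{1/2}f$ with $u$ gives
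\[
 \|u'\|^2+(s_j^2-s^2)\|u\|^2\le\|a^{1/2}u\|,\qquad s\|a^{1/2}u\|\le1 .
\]
Let $j\ge1$. If $s\le s_j/2$, the first inequality gives $\|U\|^2\lesssim\|u\|\le\|U\|/s_j$, so $\|U\|\lesssim1$. If $s\ge s_j/2$, Lemma~\ref{lem:var} gives
\[
 \|U\|^2\le2s^2\|u\|^2+s^{-1}\le2\Gamma(s,\mu)^{-1}+s^{-1}.
\]
For $s\le2s_j$, Proposition~\ref{prop:compare} gives $\Gamma(s,\mu)\gtrsim\Lambda_a(2s_j)\gtrsim\Lambda_a(s_j)$. For $s\ge2s_j$ we have $\mu\ge3s^2/4$, so $\Gamma(s,\mu)\ge c$ by Proposition~\ref{prop:hardy} and Lemma~\ref{lem:floor}. Since $\Lambda_a\lesssim1$, the upper bound in \eqref{eq:block} follows. For $j=0$, the last case covers $s\ge1$ and continuity covers $s\le1$. So the resolvent of $\cA_0$ is bounded on $i\R$.

Now let $|s|\le S$. The undamped block is skew-adjoint, with spectrum outside $i(-s_j,s_j)$. If $s_j\ge S+\|a\|_\infty+1$, a Neumann series therefore gives $\|(is-\cA_j)^{-1}\|\le1$. The remaining blocks have resolvent $O(\Lambda_a(S)^{-1})$, by Proposition~\ref{prop:compare}(c). This proves the upper bounds in \eqref{eq:global}.

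\emph{Lower bounds.} Let $j\ge1$. Take $\mu$ from Proposition~\ref{prop:compare}(b) at $s_j$, and put $s=(s_j^2+\mu)^{1/2}\in[s_j,2s_j]$. By \eqref{eq:source}, Lemma~\ref{lem:var} and \eqref{eq:mono},
\[
 \|(is-\cA_j)^{-1}\|\ge s\|Q_{s,\mu}^{-1}\|\ge\Gamma(s_j,\mu)^{-1}\gtrsim\Lambda_a(s_j)^{-1}.
\]
This proves \eqref{eq:block}. Since $Q_{s,\mu}$ is a block of $P_X(is)$, choosing $s_j\in[S/4,S/2]$ proves \eqref{eq:global}.

\emph{The equivalences.} Since $L$ is nondecreasing, \eqref{eq:global} shows that (i), (ii) and (iv) are equivalent. By \eqref{eq:block}, (i) implies (iii). Under (iii), every interval $[s/4,s]$ with $s$ large contains a sampled $s_j$, and $\Lambda_a(s)\gtrsim\Lambda_a(s_j)\gtrsim L(s)^{-1}$. \qed

\section{Local mass and the power window: proof of Theorem \ref{thm:B}}

\begin{lemma}[Averages against free waves]\label{lem:avg}
Let $\rho$ be the mean of $a$ on $J$, and let $p=\min(|J|,1/k)$. Then:
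\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell_1(J)\gtrsim|J|^{-1}\int_Ea$ for some $E\subset J$ with $|E|\ge|J|/2$;
\item $\ell_1(J)\gtrsim\Theta_a(r)$ for $0<r\le cp$;
\item $\rho^3\lesssim\ell_1(J)\le\ell_2(J)\lesssim\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a real free wave with $\sup_J|\phi|=1$. Then
\[
 |\phi'|\le C/p\ \text{ on }J,\qquad|\{x\in J:|\phi(x)|\le\delta\}|\le C\delta|J|\quad(\delta>0).
\]
If $k|J|\ge\pi$, then $\phi$ is a sine of amplitude one and this is clear. Otherwise rescale $J$ to length one. Then $\phi^2+\phi'^2\asymp1$ on $J$, and $\phi$ has at most two intervals of monotonicity, which gives both bounds.

Choose an absolute $\delta_0>0$ such that $E=\{x\in J:|\phi|>\delta_0\}$ has measure at least $|J|/2$. Then $\int_J\phi^2\asymp|J|$, which gives (i) and $\ell_2\lesssim\rho$. For (ii), pack $J$ with disjoint intervals of length $2r$, leaving out a length at most $|J|/4$. Those meeting $E$ have total length at least $|J|/4$, and $|\phi|\ge\delta_0/2$ on them if $c$ is small. Finally, take $\delta=\rho/(2C\|a\|_\infty)$. At least half the mass of $a$ on $J$ lies where $|\phi|>\delta$, so $\ell_1\gtrsim\rho^3$.
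\end{proof}

By Lemma~\ref{lem:floor}, to bound $\Lambda_a(s)$ below it suffices to bound $\ell_1=\ell_1(J)$ below for opaque $J$ with $|J|\le4\pi$. For such $J$, \eqref{eq:gram} and Lemma~\ref{lem:avg}(iii) give
\begin{equation}\label{eq:opaque}
 s^{-2}\lesssim p^2|J|^2\rho\,\ell_1 .
\end{equation}
In the examples below, $|x|$ means $\dist(x,2\pi\Z)$.

\subsection{Proof of parts (a) and (b)}

By \eqref{eq:opaque}, $p\gtrsim1/s$. Lemma~\ref{lem:avg}(ii) then gives the lower bound in \eqref{eq:sandwich}. The upper bound follows from Proposition~\ref{prop:compare}(a) and \eqref{eq:theta}.

Let $L$ be critical. Then $L(S^n)\lesssim_nL(S)$ and $L(S)=o(S)$. So \eqref{eq:shin} follows from Theorem~\ref{thm:A} and \eqref{eq:sandwich}, with $s=r^{-3}$ for the inverse implication.

Conversely, suppose that \eqref{eq:shin} holds for all $a$. Extend $L$ constantly to $(0,1]$ and take $a(x)=1/L((20|x|)^{-2})\le1$. By \eqref{eq:gram}, an opaque $J$ has $|J|\ge s^{-1/2}$. So, for $s\ge1$, the set $\{|x|\le s^{-1/2}/20\}$ fills at most a quarter of $J$. Lemma~\ref{lem:avg}(i) gives $\Lambda_a(s)\gtrsim1/L(s)$. By Theorem~\ref{thm:A} and \eqref{eq:shin},
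\[
 1/L(1/r)\lesssim\Theta_a(r)\le a(r).
\]
Thus $L(S^{3/2})\le L(S^2/400)\lesssim L(S)$ for large $S$. Applying this twice shows that $L$ is critical. \qed

\subsection{Proof of part (c)}

Taking $r=s^{-1/(2+\gamma)}$ in \eqref{eq:sandwich} gives $\Lambda_a(s)\lesssim s^{-\gamma/(2+\gamma)}$. In the other direction, Lemma~\ref{lem:avg} gives $p^\gamma\lesssim\ell_1$ and $|J|^\gamma\lesssim\rho\lesssim\ell_1^{1/3}$. By \eqref{eq:opaque},
\[
 s^{-2}\lesssim\ell_1^{\frac2\gamma+\frac2{3\gamma}+\frac43},
 \qquad\text{so}\qquad\Lambda_a(s)\gtrsim s^{-3\gamma/(4+2\gamma)} .
\]
Theorem~\ref{thm:A} gives the two resolvent bounds.

The smaller exponent is attained by $a=|x|^\gamma$, as is known from \cite{LL}. Indeed, Lemma~\ref{lem:avg}(i) gives $\ell_1\gtrsim\sup_Ja\gtrsim\rho+|J|^\gamma$, and \eqref{eq:opaque} becomes $s^{-2}\lesssim\ell_1^{2+4/\gamma}$.

For the larger exponent, let $a=1$ on $\T\setminus(0,1)$. On each block $[R,2R)$, with $R=2^{-n}$ and $n\ge1$, let
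\[
 a(x)=R^{3\gamma}+\mathbf 1\bigl\{\dist(x,R^3\Z)\le R^{3+\gamma}/4\bigr\}.
\]
The mean of $a$ over a period of length $R^3$ is comparable to $R^\gamma$. Averaging over $(0,2r)$ gives $\Theta_a(r)\lesssim r^\gamma$. Conversely, for small $r$, an interval of length $2r$ either has half its length outside $(0,1)$, or contains an interval of length $r/4$ inside one block with $R\ge r/4$. The mean of $a$ over this subinterval is at least $R^\gamma/4$ if $r/4\ge R^3$, and at least $R^{3\gamma}\ge(r/4)^\gamma$ otherwise. Hence $\Theta_a(r)\asymp r^\gamma$.

Take $k=\pi R^{-3}$. Each quarter $I$ of $[R,2R]$ consists of whole periods, and
\[
 \int_Ia\sin^2kx\asymp R^{1+3\gamma},\quad\int_Ia\cos^2kx\asymp R^{1+\gamma},\quad\int_Ia\sin kx\cos kx=0 .
\]
So $D_k(I;a)\asymp R^{8+4\gamma}$, and the outer quarters are opaque when $s\ge CR^{-(4+2\gamma)}$. Testing with $\sin kx$ gives $\Lambda_a(s)\lesssim R^{3\gamma}$. The smallest admissible $R$ yields $\Lambda_a(s)\lesssim s^{-3\gamma/(4+2\gamma)}$. \qed

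\part{Decay and spectrum}\label{part:two}

\section{The decay envelope: proof of Theorem \ref{thm:C}}

\subsection{The upper bound}

For $j\ge1$ we have
\[
 \cA_j^{-1}(f_1,f_2)=\bigl(-(s_j^2-\partial_x^2)^{-1}(f_2+af_1),f_1\bigr),
\]
so $\|\cA_j^{-1}\|\lesssim s_j^{-1}$. By \eqref{eq:block} and \ref{I:wei}, $\|e^{t\cA_j}\cA_j^{-1}\|\lesssim s_j^{-1}e^{-ct\Lambda_a(s_j)}$. The finitely many blocks with $s_j<1$, including $\cA_0$, decay exponentially. Now take the supremum over $j$.

\subsection{The lower bound}

A quasimode at frequency $s$ survives for a time of order $1/\Lambda_a(s)$. If time and frequency are both multiplied by $\zeta$, the associated Schr\"odinger propagator is bounded and holomorphic in $\zeta$. The following standard lemma then limits how fast it can decay.

\begin{lemma}[Propagation of largeness]\label{lem:Hinfty}
Let $f$ be holomorphic in $\Re\zeta>0$, with $|f|\le1$ and $|f(1)|\ge1/2$. Then $\max_{[T,2T]}|f|\ge e^{-C_0T}$ for $T\ge2$, with $C_0$ absolute.
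\end{lemma}

\begin{proof}
Let $g(\zeta)=\int_1^2\log\bigl|\frac{\zeta+Tx}{\zeta-Tx}\bigr|\,dx$. This function is continuous and nonnegative on the closed half-plane, harmonic off $[T,2T]$, and zero on $i\R$. Its supremum $g_*$ is finite and independent of $T$, and $g(1)\ge1/T$. Write $\max_{[T,2T]}|f|=e^{-m}$. The maximum principle on the slit half-plane gives $\log|f|\le-mg/g_*$. At $\zeta=1$ we obtain $m\le g_*T\log2$.
\end{proof}

\emph{Step 1: choice of a block.} Let $s$ be large and $t\ge0$. By Proposition~\ref{prop:compare}(b) and Lemma~\ref{lem:var}, there are $\mu\in[0,s^2]$ and $u\in H^2(\T)$ with
\[
 \|u\|=1,\qquad\|Q_{s,\mu}u\|\le s\kappa,\qquad\kappa=C\Lambda_a(s)\lesssim1 .
\]
Taking the imaginary part of the pairing with $u$ gives $\int a|u|^2\le\kappa$. For $\Re\zeta>0$ define the contraction
\[
 U(\zeta)=\exp\Bigl(\frac1{2\kappa}\Bigl(\frac is(-\partial_x^2-\mu)-\zeta a\Bigr)\Bigr).
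\]
It is holomorphic in $\zeta$ by the Dyson series, and $\|U(1)u-u\|\le\|Q_{s,\mu}u\|/(2\kappa s)\le1/2$. So Lemma~\ref{lem:Hinfty} applies to $f(\zeta)=\langle U(\zeta)u,u\rangle$. Put $T=2+t\kappa$. By \ref{I:gap}, the numbers $(s_j^2+\mu)^{1/2}/s$ have gaps $O(1/s)$, and the first is at most $1$. Cauchy's estimate gives $|f'|\le1$ on $[1,\infty)$. Hence one of these numbers satisfies
\[
 \zeta=(s_j^2+\mu)^{1/2}/s\in[T,3T],\qquad|f(\zeta)|\ge e^{-C_0T}-C/s .
\]
Put $\omega=\zeta s$, $\tau=\zeta/\kappa\ge t$ and $G=\frac i{2\omega}Q_{\omega,\mu}$. Then $U(\zeta)=e^{\tau G}$, and $\|Gu\|\le\frac12(\kappa+\|au\|)\lesssim\kappa^{1/2}$.

\emph{Step 2: an approximate wave.} Let $h=(s\kappa)^{-1/2}$ and $v_0=(1-hG)^{-1}u$. Since $G$ generates a contraction semigroup, $\|v_0\|\le1$ and
\[
 \|v_0-u\|\lesssim s^{-1/2},\qquad\|Gv_0\|\lesssim\kappa^{1/2},\qquad\|G^2v_0\|\le2h^{-1}\|Gu\|\lesssim\kappa s^{1/2}.
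\]
Let $v(t')=e^{t'G}v_0$ and $Z(t')=e^{i\omega t'}(v,i\omega v+\dot v)$. From $\omega^2=s_j^2+\mu$ and $2i\omega\dot v+Q_{\omega,\mu}v=0$ we get
\[
 \dot Z-\cA_jZ=e^{i\omega t'}(0,\ddot v+a\dot v).
\]
The energy identity for $\dot v$ gives $\int_0^\infty\|a^{1/2}\dot v\|^2dt'\le\|Gv_0\|^2$. Therefore
\[
 \int_0^\tau\|\ddot v+a\dot v\|\,dt'\lesssim\tau\kappa s^{1/2}+(\tau\kappa)^{1/2}\lesssim\omega s^{-1/2}.
\]
The vector $Z_0=(v_0,i\omega v_0)$ differs from $Z(0)$ by $O(1)$. By Duhamel's formula,
\[
 \|e^{t\cA_j}Z_0\|\ge\|e^{\tau\cA_j}Z_0\|\ge\omega\bigl(|f(\zeta)|-Cs^{-1/2}\bigr).
\]
Moreover $\|Z_0\|^2=2\omega^2\|v_0\|^2+\Re\langle Q_{\omega,\mu}v_0,v_0\rangle\lesssim\omega^2$. So $\cA_jZ_0=i\omega Z_0-(0,Q_{\omega,\mu}v_0)$ has norm $O(\omega^2)$, and
\[
 \|e^{t\cA}\cA^{-1}\|\ge\frac c{Ts}\bigl(e^{-C_0T}-Cs^{-1/2}\bigr).
\]

\emph{Step 3: removal of the error.} It follows that there are $\delta>0$ and $s_*\ge1$ such that
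\begin{equation}\label{eq:lowerdecay}
 \|e^{t\cA}\cA^{-1}\|\ge cs^{-1}e^{-Ct\Lambda_a(s)}
\end{equation}
whenever $s\ge s_*$ and $t\Lambda_a(s)\le\delta\log s$. For arbitrary $s\ge1$ and $t\ge0$, put $s'=s_*s\,e^{t\Lambda_a(s)/\delta}$. Then $t\Lambda_a(s')\le t\Lambda_a(s)\le\delta\log s'$. Applying \eqref{eq:lowerdecay} at $s'$ gives it at $s$, with constants $c/s_*$ and $C+1/\delta$. This proves Theorem~\ref{thm:C}. \qed

\subsection{Proof of Corollary \ref{cor:log}}

The function $\fE_a$ is nonnegative, nondecreasing and concave. Lemma~\ref{lem:floor} gives $\Lambda_a(s)\gtrsim s^{-2}$, so $\fE_a(t)\gtrsim\log t$. Hence $-\log\|e^{t\cA}\cA^{-1}\|\asymp\fE_a(t)$ for large $t$. The lower bound in \eqref{eq:sandwich} completes the lower estimate for $\fE_a$. The upper bound in \eqref{eq:sandwich}, at $s=t/r^2$, gives the upper estimate.

For $\Theta_a(r)$ bounded above or below by a multiple of $(\log(1/r))^{-A}$, the decay bounds follow by minimizing in $r$. Conversely, the upper decay bound gives $\log(1/r)+t\Theta_a(r)\ge ct^{1/(A+1)}$ for all $r\le1$ and all large $t$. Choose $t$ so that the right side equals $2\log(1/r)$. \qed

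\section{Eigenvalues: proofs of Theorems \ref{thm:D} and \ref{thm:F}}

We work on a general base $M$ and write $\Delta=\Delta_M$. Let $S$ be large and let $S\theta$ be the lowest eigenvalue of $-\Delta+Sa$. The bounds \eqref{eq:theta} hold with the same proof.

\subsection{Proof of \eqref{eq:eig}}

It suffices to find an eigenvalue with $|z-is_j|\lesssim\theta$. Let $\Omega=\{\xi:\frac12<|\xi|<3,\ |\arg\xi|<3\pi/4\}$. For $\zeta\in S\Omega$ consider the pencil
\[
 T_\zeta+w(a+2\zeta)+w^2,\qquad T_\zeta=-\Delta+\zeta a .
\]
Call $w$ a \emph{root} if this operator has a kernel. When $\zeta=is_j$, a root gives the eigenvalue $z=is_j+w$ of $\cA_j$.

\emph{Step 1: location of the roots.} For $\|u\|=1$ put $\beta=\int a|u|^2$. Since $|\arg\zeta|<3\pi/4$,
\begin{equation}\label{eq:sector}
 |\langle T_\zeta u,u\rangle|\gtrsim\|\nabla u\|^2+S\beta\gtrsim S\theta+\|u\|_{H^1}^2 .
\end{equation}
A root satisfies $w^2+w(\beta+2\zeta)+\langle T_\zeta u,u\rangle=0$ for some such $u$. Hence every root has $|w|\ge c\theta$. When $\zeta=S$ this quadratic has real coefficients, so nonreal roots have $\Re w\le-S$. For $\zeta=S$ and real $w$ the pencil is self-adjoint. Its lowest eigenvalue is positive at $w=0$ and at most $-S\theta+\theta^2<0$ at $w=-\theta$. So for $\zeta=S$ there is a root in $(-\theta,0)$.

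\emph{Step 2: a power sum.} Let $E=(1-\Delta)^{1/2}$. By \eqref{eq:sector}, $ET_\zeta^{-1}E$ extends to a uniformly bounded holomorphic family on $L^2(M)$. Therefore
\[
 K_\zeta=\begin{pmatrix}-T_\zeta^{-1}(a+2\zeta)&-T_\zeta^{-1}E\\E^{-1}&0\end{pmatrix}
\]
is holomorphic in the Schatten class of order $p=1+\dim M$, with $\|\theta K_\zeta\|_p\le CS$. Its nonzero eigenvalues are the reciprocals of the roots. Choose an even integer $n\ge2p$ with $2^n\ge(CS)^p$ and $n=O(\log S)$. Let $F(\xi)=\tr\bigl((\theta K_{S\xi})^n\bigr)$, and let $\varrho(\xi)$ be the spectral radius of $\theta K_{S\xi}$. By \ref{I:trace} and Step 1,
\begin{equation}\label{eq:F}
 |F(\xi)|\le2^n\varrho(\xi)^{n-p}\le C_1^n\qquad(\xi\in\Omega).
\end{equation}
At $\xi=1$, the real eigenvalues contribute at least $1$ to the trace. The others contribute at most $2^n(\theta/S)^{n-p}\le1/2$ in modulus. So $|F(1)|\ge1/2$.

\emph{Step 3: sampling.} The two-constants theorem on the fixed domain $\Omega\setminus[i,2i]$ gives $m:=\max_{[i,2i]}|F|\ge C_2^{-n}$. By \eqref{eq:F} and Bernstein's approximation theorem, a polynomial $q$ of degree $O(n)$ satisfies $|F-q|\le m/8$ on $[i,2i]$. Markov's inequality gives $|q'|\le Cn^2m$ there. By \ref{I:gap}, the points $is_j/S$ are $O(1/S)$-dense in $[i,2i]$. Since $n^2/S\to0$, one of them has $|F|\ge m/2$. At this point \eqref{eq:F} and $n\ge2p$ give $\varrho\ge c$. So there is a root with $|w|\le\theta/c$. \qed

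\subsection{The critical dictionary and the depth}

Let $L$ be critical. On a small ball $B\subset M$ of radius $r$, the mean $u_B$ of $u$ satisfies
\[
 \Theta_a(r)|B||u_B|^2\le2\int_Ba|u|^2+2\|a\|_\infty\int_B|u-u_B|^2 .
\]
Use the Poincar\'e inequality, sum over a cover of bounded overlap, and integrate over $Y$. This gives
\[
 \Theta_a(r)\|u\|^2\lesssim\int_Xa|u|^2+r^2\|\nabla u\|^2,\qquad u\in H^1(X).
\]
If $P_X(is)u=f$, then $s\int a|u|^2\le\|f\|\|u\|$ and $\|\nabla u\|^2\le s^2\|u\|^2+\|f\|\|u\|$. Assume the mass bound in \eqref{eq:shin} and take $r=s^{-2}$. We obtain $\|u\|\lesssim s^{-1}L(s)\|f\|$ for large $s$. Since $P_X(is)$ has index zero, it is invertible. The standard estimate $\|(is-\cA)^{-1}\|\lesssim1+s\|P_X(is)^{-1}\|$, valid for $s\ge1$ on any closed manifold \cite[Section 4]{AL}, gives the resolvent bound in \eqref{eq:shin}.

Conversely, assume that resolvent bound. The eigenvalue in \eqref{eq:eig} then satisfies
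\[
 L(S)^{-1}\lesssim-\Re z\lesssim\Theta_a(r)+(Sr^2)^{-1}.
\]
Taking $S=r^{-3}$ gives the mass bound. If $\Theta_a(r)\asymp L(1/r)^{-1}$, the same choice gives $-\Re z\asymp L(S)^{-1}$. This completes the proofs of Theorems~\ref{thm:D} and~\ref{thm:F}. \qed

\section{Detuned cavities: proof of Theorem \ref{thm:E}}

The example is built from chains of almost undamped cavities with slowly changing lengths. Each chain reduces to a matrix. On vectors $d=(d_n)_{|n|\le N}$, define $H$ by $\langle Hd,d\rangle=\sum_{n=-N}^{N-1}|d_{n+1}-d_n|^2$. For $\nu>0$, let $e$ denote multiplication by $e_n=\nu n+50n|n|/N$.

\begin{lemma}[The discrete model]\label{lem:discrete}
Fix $\nu>0$. For every large $N$ there is $c_N>0$ such that
\[
 \|(\rho^{-1}H+ie-\zeta)d\|\ge c_N\|d\|\qquad(1\le\rho\le2,\ \Re\zeta\le1/4).
\]
\end{lemma}

\begin{proof}
The bound is clear for large $|\zeta|$, so by compactness it suffices to exclude eigenvalues. Suppose that unit eigenvectors $d$ exist for a sequence $N\to\infty$. Then $\Re\zeta=\rho^{-1}\langle Hd,d\rangle\in[0,1/4]$. Since $0\le H\le4$, we have $\|(e-\Im\zeta)d\|\le4$. If $n_0$ minimizes $|e_n-\Im\zeta|$, then
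\[
 |e_{n_0}-\Im\zeta|\le4,\qquad\sum_n|e_n-e_{n_0}|^2|d_n|^2\le64 .
\]
As $|e_n-e_{n_0}|\ge\nu|n-n_0|$, the translates $(d_{n_0+n})_n$ converge in $\ell^2(\Z)$ along a subsequence. We may assume that $\rho$ converges, that $\zeta-ie_{n_0}\to\zeta'$, and that $|n_0|/N\to\tau$. Then $e_{n_0+n}-e_{n_0}\to\nu'n$, where $\nu'=\nu+100\tau$.

If $\tau=1$, then eventually $\sum_{n\ne n_0}|d_n|^2<0.01$. Hence $\langle Hd,d\rangle\ge(0.9-0.1)^2$ and $\Re\zeta>1/4$, a contradiction. If $\tau<1$, the Fourier series $f(\vartheta)$ of the limit vector is a nonzero periodic solution of
\[
 \nu'f'+\bigl(\rho^{-1}(2-2\cos\vartheta)-\zeta'\bigr)f=0 .
\]
This forces $\Re\zeta'=2/\rho\ge1$, again a contradiction.
\end{proof}

Given $B\ge2$, a small $p>0$ and a large $S$, put $h=S^{-1/2}$. Let $x_0=0$ and $x_{n+1}-x_n=p+hBe_n$. The \emph{cavities} are
\[
 C_n=\Bigl(x_n+\frac h{2B},\,x_{n+1}-\frac h{2B}\Bigr),\qquad|n|\le N .
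\]
On $J=(-(N+3)p,(N+3)p)$, the \emph{chain profile} equals $S^{-2}$ in the cavities and $1$ elsewhere. The intervals between cavities are \emph{teeth}, and the two outer intervals are \emph{walls}.

\begin{proposition}[One chain]\label{prop:chain}
For every $K>0$ there are $\nu,N,B$ with the following property. Let $\eps>0$, let $p$ be such that $|J|<1$, and let $S$ be large in terms of $K,\eps,p$. Suppose that $0\le a\le1$ equals the chain profile on $J$, and that $|\{x\in\T\setminus J:a(x)<\eps\}|\le S^{-2}$. Then every eigenvalue $z$ of $\cA$ with $S\le\Im z\le2S$ has $-\Re z\ge K\Lambda_a(S)$.
\end{proposition}

\begin{proof}
Let $R\ge8$ be an integer, and let $\nu=C_*R^{-3}$ with $C_*$ a large absolute constant. Take $N>3R$ so large that Lemma~\ref{lem:discrete} applies and $e_n\le2\nu n$ for $0\le n\le3R$. Finally take $B$ large in terms of $\nu$ and $c_N$, with $B^2\nu\ge1$. We show that, for large $S$,
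\begin{equation}\label{eq:chain}
 \Lambda_a(S)\le CR^{-2}B(h/p)^3,\qquad-\Re z>B(h/p)^3,
\end{equation}
where $C$ is absolute. Taking $R^2\ge CK$ then proves the proposition.

\emph{Step 1: a window.} Constants in this step are absolute. Take $k=\pi/p$ and the points $x_0<x_R<x_{2R}<x_{3R}$. Each collar contains at least $cR^2$ pairs of teeth whose indices differ by at least $R/2$. If $x$ and $y$ lie in such a pair, then $|\sn_k(x-y)|\gtrsim hB\nu R^2$. So each collar has
\[
 S^2D_k\gtrsim h^{-4}R^2(h/B)^2(hB\nu R^2)^2=C_*^2,
\]
and is opaque. On the teeth of the window, $|\sin kx|\lesssim hB\nu R^2/p$. Testing with $\sin kx$ gives
\[
 \Lambda_a(S)\lesssim\frac h{Bp}\Bigl(\frac{hB\nu R^2}p\Bigr)^2+h^4 .
\]
This is the first bound in \eqref{eq:chain}.

\emph{Step 2: compactness.} Suppose that the second bound fails for a sequence $S\to\infty$ and admissible dampings. Write $z=i\rho S-\eta$, with $1\le\rho\le2$ and $0<\eta\le B(h/p)^3$. There is a solution of
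\[
 u''=(za-\lambda)u,\qquad\|u\|=1,\qquad\lambda=-z^2-s_j^2 .
\]
Constants in this step may depend on $\nu,N,B,p,\eps$. We have $\Im\lambda=2\rho S\eta=O(h)$. Pairing with $u$ gives
\[
 \int a|u|^2=2\eta=O(h^3),\qquad\|u'\|^2-2\eta^2=\Re\lambda\le4S^2 .
\]
Thus $\|u\|_\infty^2\lesssim S$. By the hypothesis on $a$, the $L^2$ mass of $u$ outside the cavities tends to zero.

Put $\kappa=\max(1,\Re\lambda)^{1/2}\le2h^{-2}$ and $\mathcal E=(\kappa^2|u|^2+|u'|^2)^{1/2}$. In a wall, $|u''|\lesssim r^{-2}|u|$ with $r=\min(h,1/\kappa)$. Rescaling an interval of length $r$ gives $|u|^2+r^2|u'|^2\lesssim h^3/r$ at the inner edge of the wall. So there $\mathcal E^2\lesssim(h/r)^3\lesssim1+h\kappa^2$.

Between the walls, $|\mathcal E'|\le(|z|a+2)|u|$ and $\int a=O(h)$. By Cauchy--Schwarz, $\mathcal E$ varies there by $O(Sh^{1/2}h^{3/2}+1)=O(1)$. Since $|u|\ge c$ somewhere in the cavities, $\kappa^2\lesssim1+h\kappa^2$. Hence $\lambda$ is bounded, and $u$ and $u'$ are bounded between the walls. The same rescaling now gives $u=O(h)$ on the teeth and at the inner edges of the walls.

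\emph{Step 3: the limiting equation.} In the cavities $u''+q^2u=0$, where $q^2=\lambda-zS^{-2}$ and $\Re q\ge0$. Pass to a subsequence along which $\rho$, $q$ and the Cauchy data converge. On some cavity the limit of $u$ is a nonzero Dirichlet eigenfunction of an interval of length $p$. So $q\to l\pi/p$ for an integer $l\ge1$. Let $d_n$ be the limit of $(-1)^{ln}u'$ at the left end of $C_n$. Then $d\ne0$, and $(-1)^{l(n+1)}u'\to d_n$ at the right end.

If $C_n=(x_-,x_+)$, then
\begin{equation}\label{eq:transfer}
 u(x_+)=u(x_-)\cos(q|C_n|)+u'(x_-)q^{-1}\sin(q|C_n|).
\end{equation}
Taking $n$ with $d_n\ne0$ shows that $(p-l\pi/q)/h$ is bounded. We may assume that it converges, to $\xi$ say. Since $\Im q^2=2\rho S\eta+O(h^2)$,
\begin{equation}\label{eq:xi}
 \Im\xi=\frac{\rho p^3}{l^2\pi^2}\lim\frac\eta{h^3}\le\frac{2B}{\pi^2}<\frac B4 .
\end{equation}

On the tooth or wall at $x_n$, the functions $(-1)^{ln}h^{-1}u(x_n+hy)$ converge, along a further subsequence, to a solution $U_n$ of $U''=i\rho U$. For a tooth, $|y|\le1/(2B)$, and $U_n'$ equals $d_{n-1}$ and $d_n$ at the two ends. Solving this Neumann problem gives
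\[
 U_n=\frac B{i\rho}(d_n-d_{n-1})+O(\|d\|).
\]
For a wall, $U_n$ is square integrable on a half-line, because $\int a|u|^2=O(h^3)$. So it is a decaying exponential, and its value at the edge is $O(\|d\|)$. Both implied constants are absolute. The limit of \eqref{eq:transfer}, multiplied by $(-1)^{l(n+1)}/h$, is
\[
 U_{n+1}\bigl(-\tfrac1{2B}\bigr)-U_n\bigl(\tfrac1{2B}\bigr)=(\xi+Be_n-B^{-1})d_n .
\]
Dividing by $iB$, we obtain
\[
 \|(\rho^{-1}H+ie+i\xi/B)d\|\le CB^{-1}\|d\|
\]
with $C$ absolute. By \eqref{eq:xi}, this contradicts Lemma~\ref{lem:discrete} once $B>C/c_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Put $S_0=2$. At stage $m\ge1$, apply Proposition~\ref{prop:chain} with $K=m$ and $\eps=S_{m-1}^{-2}$. Choose $p$ so small that a translate $J_m$ of $J$ lies in $(2^{-m},2^{1-m})$ and has length at most $2^{-m}S_{m-1}^{-2}$. Then choose $S_m\ge2S_{m-1}$ as large as the proposition requires. Let $a$ be the corresponding chain profile on each $J_m$, and $1$ elsewhere. Outside $J_m$ we have $a\ge S_{m-1}^{-2}$, except on the later intervals. These have total length at most $S_m^{-2}$. So the proposition applies to $a$ for every $m$.
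\end{proof}

\section{Conclusion}

For bounded measurable damping on the circle factor, $\Lambda_a$ determines both the growth of the resolvent and the decay rate, and it can be recovered from the resolvent up to constants. The lower interval mass suffices for the resolvent exactly at critical gauges. For critical mass profiles the resolvent scale is always attained by eigenvalues, while for general damping it need not be.

\end{document}
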